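\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ot}{\otimes}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries The noncommutative Matsaev inequality\\ for multipliers with complex symbols}
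\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arhancet proved that contractive Schur multipliers with a real symbol satisfy
Peller's version of Matsaev's inequality on the Schatten space $S^p$. We extend
this to all limits of symbols $\Tr(u_i\rho^{1/p}v_j\rho^{1-1/p})$, where $\rho$ is
a density matrix and $u_i,v_j$ are unitary. For $p\neq2$ the extension is optimal:
this is the largest class satisfying the inequality which contains the identity
and is stable under convex combinations, reindexing and changes of phase. We
deduce that, for every $p\neq2$, the inequality fails for the unital completely
positive Schur multiplier given by the inner product of $\C^2$. We also obtain
positive results and counterexamples for Fourier multipliers on amenable groups
and on free groups.
\end{abstract}

\section{Introduction}

Von Neumann's inequality says that the shift is extremal among Hilbert space
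contractions. Matsaev conjectured that the shift $S$ of $\ell^p$ plays the same
role for contractions on $L^p$-spaces. This is so for positive contractions, by
the dilation theorem of \cite{AkS}, whereas Drury \cite{Dru} gave a counterexample
for $p=4$. Peller \cite{Pel} proposed a version for Schatten spaces, with a larger
right-hand side.

Throughout, $1<p<\infty$ and $\frac1p+\frac1q=1$. For a complex polynomial $P$ put
$$
\norm{P}_{p,S^p}=\norm{P(S)\ot \mathrm{Id}}_{\ell^p_\Z(S^p)\to\ell^p_\Z(S^p)}.
$$
This coincides with Peller's bound \cite[Corollary 2.3]{Arh}. An operator $T$ on a
noncommutative $L^p$-space is said to have the \emph{Matsaev property} if
\begin{equation}\label{mats}
\norm{P(T)}\leq\norm{P}_{p,S^p}\qquad\text{for every complex polynomial }P.
\end{equation}
A matrix $A$, possibly rectangular, has the Matsaev property if the Schur
multiplier $M_A$ has it on $S^p$.

Arhancet \cite[Theorem 1.4]{Arh}, building on a construction of Ricard \cite{Ric},
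proved (\ref{mats}) for three families of multipliers with \emph{real} symbols:
Schur multipliers which are contractive on $B(\ell^2)$, contractive Fourier
multipliers on the von Neumann algebra of an amenable discrete group, and unital
completely positive Fourier multipliers on a free group. Extensions to real
decomposable multipliers are in \cite{ArK}, and dilations of self-adjoint
multipliers in non-discrete settings are in \cite{Duq1}. Convex combinations of
isometries, and of Lamperti contractions, are dilated in \cite{FaG} and \cite{HRW}.

The reach of Arhancet's method is known. A unital completely positive Schur
multiplier dilates to a trace preserving automorphism exactly when its symbol is
$\tau(u_iu_j^*)$ for unitaries $u_i$ in a tracial von Neumann algebra
\cite{HaM2,DLM}, and not all of them have this form \cite{DyJ,HaM2}. Obstructions
to dilations for a fixed $p$ are given in \cite{JLM,Duq2,LMZ}. However, the lack of
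a dilation does not by itself decide (\ref{mats}), and these works leave the
following question.

\begin{quest}\label{question}
Let $p\neq2$. Does every Schur multiplier which is contractive on $B(\ell^2)$ have
the Matsaev property? If not, how far can the class of real symbols be enlarged?
\end{quest}

The answer involves a class of symbols which depends on $p$.

\begin{defi}
A finite matrix belongs to $\F_p$ if it is a limit of matrices of the form
\begin{equation}\label{Fp}
\big[\Tr(u_i\rho^{1/p}v_j\rho^{1/q})\big]_{i,j},
\end{equation}
where $\rho$ is a density matrix of any finite size and the $u_i,v_j$ are unitary
matrices of that size. An infinite matrix belongs to $\F_p$ if all its finite
submatrices do.
\end{defi}

For a complex matrix or function $B$ and $0\leq\lambda\leq1$, write
$$
B_\lambda=\lambda^{1/p}(1-\lambda)^{1/q}B+\lambda^{1/q}(1-\lambda)^{1/p}\,\overline B .
$$

\begin{thm}\label{positive}
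Let $1<p<\infty$.
\begin{enumerate}
\item Every matrix in $\F_p$ has the Matsaev property, even with the completely
bounded norm on the left of (\ref{mats}).
\item If $B$ is a complex matrix and $M_B$ is contractive on $B(\ell^2)$, then all
the $B_\lambda$, and also $p^{-1/p}q^{-1/q}B$, belong to $\F_p$.
\item Let $G$ be an amenable discrete group or a free group, and let $\varphi$ be in
the unit ball of the Fourier--Stieltjes algebra $B(G)$. The Fourier multipliers
with symbols $\varphi_\lambda$ and $p^{-1/p}q^{-1/q}\varphi$ have the Matsaev
property on $L^p(\VN(G))$.
\end{enumerate}
\end{thm}

Since $B_{1/2}=\re B$, the value $\lambda=\frac12$ gives the three statements of
\cite[Theorem 1.4]{Arh}. (For amenable $G$, the contractive multipliers of $\VN(G)$
form the unit ball of $B(G)$, see \cite{DCH}.) For each $p\neq2$, other values of
$\lambda$ give symbols which are not submatrices of any $[\tau(u_iu_j^*)]$, see
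Proposition \ref{strict}. Note also that $p^{-1/p}q^{-1/q}\to1$ as $p\to1$ or
$p\to\infty$.

Our main result is a converse. A \emph{twist} of $A=[a_{ij}]$ is a finite matrix
$[\varepsilon_k\,a_{i(k)j(l)}\,\varepsilon'_l]_{k,l}$, where $i(\cdot)$ and $j(\cdot)$
are arbitrary maps and $\varepsilon_k,\varepsilon'_l\in\T$. We write $\mathbf 1$ for
a matrix with all entries equal to $1$. A class of finite matrices is \emph{stable}
if it contains $\mathbf 1$ and is closed under twists and under convex combinations
of matrices of equal size.

\begin{thm}\label{converse}
Let $p\neq2$. For a matrix $A$ the following are equivalent.
\begin{enumerate}
\item $A\in\F_p$.
\item For each twist $A'$ of $A$ and each $t\in[0,1]$, all twists of
$(1-t)\mathbf 1+tA'$ have the Matsaev property.
\end{enumerate}
Hence the finite matrices of $\F_p$ form the largest stable class whose members
have the Matsaev property.
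\end{thm}

It turns out that the first part of Question \ref{question} has a negative answer,
and that the word ``real'' cannot be deleted from any of Arhancet's three
statements.

\begin{thm}\label{negative}
Let $p\neq2$. The Matsaev property fails for the following unital completely
positive maps:
\begin{enumerate}
\item the Schur multiplier with symbol $[\langle h_i,h_j\rangle]$, where $(h_i)$ is
any dense sequence in the unit sphere of $\C^2$;
\item some Fourier multiplier on a finite group;
\item some Fourier multiplier on $\mathbb F_n$, for each $2\leq n\leq\infty$.
\end{enumerate}
\end{thm}

Both theorems come from the next one. Here $B^{\circ k}$ is the entrywise $k$-th
power of $B$.

\begin{thm}\label{key}
Let $p\neq2$. Let $A$ and $B_k$, $k\geq1$, be finite matrices of the same size such
that $B_k\to\mathbf 1$ and $B_k^{\circ k}\to A$. If all twists of all the $B_k$ have
the Matsaev property, then $A\in\F_p$.
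\end{thm}

Inequality (\ref{mats}) only says that each single coefficient
$\langle T^nx,y\rangle$ is a coefficient of an isometry. We choose for $x$ a
two-valued function of a weighted cyclic shift, extremal in a sharp $L^p$-inequality
for averages. Twisting makes $x$ run through its orbit under a torus before $B_k$
has had time to act. Extremality then forces the isometry to carry a copy of the
weighted shift, from which the factorization of $A$ can be read.

Section 2 collects facts on ultrapowers and on $\F_p$. Section 3 treats the sharp
inequality and its equality case. Theorem \ref{positive} is proved in Section 4,
Theorems \ref{key} and \ref{converse} in Section 5, and Theorem \ref{negative} in
Section 6. In Section 7 we show that two other hypotheses of \cite{Arh} are needed.

\section{Preliminaries}

We use Haagerup's spaces $L^p(M)$ with their trace functional $\Tr$, see \cite{PiX}.
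A tracial von Neumann algebra is one with a faithful normal tracial state. If
$x=w|x|$ is the polar decomposition of an operator or of a real number, put
$x^{[t]}=w|x|^t$. For $x,y\in L^p(M)$ let
$$
[x,y]=\Tr\big(x\,(y^{[p-1]})^*\big).
$$
The space $L^p(M)$ is uniformly convex and uniformly smooth, and $[\,\cdot\,,y]$ is the
only functional of norm $\norm y_p^{p-1}$ taking the value $\norm y_p^p$ at $y$.
So the bracket is jointly continuous and is preserved by surjective linear
isometries. Moreover,
\begin{equation}\label{uc}
\norm{x_n}_p=\norm y_p\quad\text{and}\quad[x_n,y]\to\norm y_p^p
\qquad\text{imply}\qquad x_n\to y .
\end{equation}

Let $z\in L^p(M)$ and let $e$ be the support of $|z|$. We denote by $\N_z$ the von
Neumann algebra of elements of $eMe$ commuting with $|z|$, and we write $1$ for its
unit. The functional $\tau_z(a)=\Tr(|z|^pa)$ is a faithful normal finite trace on
$\N_z$, and $\norm{za}_p^p=\tau_z(|a|^p)$ for $a\in\N_z$.

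Fix a free ultrafilter $\U$ on $\mathbb N$. By Raynaud's theorem (\cite{Ray}, see also
\cite[Section 1]{RaX}) there is a von Neumann algebra $\M$, containing the
$C^*$-ultrapower $B(\ell^2)_\U$ as a weak* dense subalgebra, such that
$(S^t)_\U=L^t(\M)$ isometrically for all $0<t<\infty$. These identifications respect
adjoints, products, the actions of $B(\ell^2)_\U$, the trace and the Mazur maps
$x\mapsto x^{[t]}$. The letter $\M$ is reserved for this algebra.

\begin{lemma}\label{flex}
Let $u_i,v_j$ be contractions in a matrix algebra or in $\M$, and let
$\norm x_p\leq1$, $\norm y_q\leq1$. Then $[\Tr(u_ixv_jy)]_{i,j}\in\F_p$.
Consequently the finite matrices of $\F_p$ form a stable class, which contains the
zero matrices and is closed under averaging of rows and of columns. Moreover,
$\F_p=\F_q$.
\end{lemma}

\begin{proof}
We may assume that the families are finite. The numbers $a_{ij}=\Tr(u_ixv_jy)$ are
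separately weak* continuous in $u_i$ and $v_j$. By Kaplansky's theorem we may
therefore take $u_i,v_j\in B(\ell^2)_\U$. Passing to representatives and compressing
them, we are reduced to matrices. Dilate $u_i,v_j$ to unitaries and extend $x,y$ by
zero. Adding one direct summand on which $y=0$ and one on which $x=0$, we may also
assume that $\norm x_p=\norm y_q=1$.

We now use the state exchange trick of \cite{LTW}. Choose $x',y'$ with
$\norm{x'}_q=\norm{y'}_p=\Tr(xx')=\Tr(y'y)=1$, and set
$$
X=(m+1)^{-1/p}\bigoplus_{k=0}^m x^{\ot k}\ot y'^{\ot(m-k)},\qquad
Y=(m+1)^{-1/q}\bigoplus_{k=0}^m x'^{\ot k}\ot y^{\ot(m-k)} .
$$
With $u^{(k)}$ denoting $u$ placed in the $k$-th tensor factor, consider the unitaries
$$
U_i=e_{m,0}\ot1+\sum_{k=1}^me_{k-1,k}\ot u_i^{(k)},\qquad
V_j=e_{0,m}\ot1+\sum_{k=1}^me_{k,k-1}\ot v_j^{(k)} .
$$
Then $|\Tr(U_iXV_jY)-a_{ij}|\leq2/(m+1)$. Since $\norm X_p=\norm Y_q=\Tr(XY)=1$, we have
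$X=W\rho^{1/p}$ and $Y=\rho^{1/q}W^*$ for a density matrix $\rho$ and a unitary $W$.
Thus $[\Tr(U_iXV_jY)]$ has the form (\ref{Fp}), and the first assertion follows.

Convexity is obtained from direct sums, averaging from the first assertion, and
stability under twists is clear. Transposing the product inside the trace in
(\ref{Fp}) exchanges $p$ and $q$.
\end{proof}

A matrix has the Matsaev property if and only if all its finite submatrices have it,
and the property passes to entrywise limits. By duality it is the same for $p$ and
for $q$. We will use (\ref{mats}) through the following lemma.

\begin{lemma}\label{HB}
Let $T_k$, $k\geq1$, be operators on $L^p(M)$ with the Matsaev property and let
$x\in L^p(M)$. There are $\xi\in L^p(\M)$ with $\norm\xi_p=\norm x_p$ and commuting
surjective isometries $U,W$ of $L^p(\M)$ such that, for all $n\geq0$,
$$
[U^n\xi,\xi]=\lim_{k,\U}\,[T_k^nx,x],\qquad [U^nW\xi,\xi]=\lim_{k,\U}\,[T_k^{k+n}x,x].
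$$
\end{lemma}

\begin{proof}
Assume that $\norm x_p=1$. Consider the set of vectors
$(\langle S^n\xi,\eta\rangle)_{0\leq n\leq2k}$, with $\xi,\eta$ in the unit balls of
$\ell^p_\Z(S^p)$ and $\ell^q_\Z(S^q)$. Direct sums show that it is absolutely convex,
and its support function is $P\mapsto\norm P_{p,S^p}$. By (\ref{mats}) and the
Hahn--Banach theorem, there are $\xi_k,\eta_k$ in these balls with
$$
\big|\langle S^n\xi_k,\eta_k\rangle-[T_k^nx,x]\big|\leq1/k,\qquad0\leq n\leq2k .
$$
Regard $\xi_k,\eta_k$ as block diagonal operators on $\ell^2_\Z(\ell^2)\simeq\ell^2$, so
that $S$ becomes conjugation by a unitary. Let $\xi,\eta,U,W$ be the ultraproducts of
$(\xi_k),(\eta_k),(S),(S^k)$. As $\Tr(\xi\eta)=1$, we have $\norm\xi_p=1$ and
$\Tr(\,\cdot\,\eta)=[\,\cdot\,,\xi]$.
\end{proof}

\section{Extremal vectors in the commutative and noncommutative cases}

In this section $p>2$. The inequality below measures how negative $[\mathbb Ex,x]$ can
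be for an averaging operator $\mathbb E$. Its extremal functions take two values,
as in Franchetti's computation \cite{Fra} of the norm of $\mathrm{Id}-\mathbb E$.

\begin{lemma}\label{scalar}
There are $c,\kappa>0$ and real numbers $r,s$ with $1<s<-r$ such that
$$
f(t)=c|t|^p+t^{[p-1]}+\kappa(1-t)
$$
is nonnegative on $\R$ and vanishes exactly at $r$ and $s$.
\end{lemma}

\begin{proof}
The function $G(t)=|t|^p+t^{[p-1]}$ is $C^1$ and superlinear. It is strictly concave on
$[\frac2p-1,0]$ and strictly convex on the two complementary closed half-lines. Its
convex envelope thus has an affine piece, which gives an affine function $\ell\leq G$
touching $G$ at two points at least. There is no contact inside the interval of
concavity and at most one in each half-line. So the contact points are
$a\leq\frac2p-1$ and $b\geq0$. The tangent at $0$ is the zero function and $G<0$ on
$(-1,0)$, so $b>0$. The equality $G'(a)=G'(b)$ reads
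$$
(p-1)|a|^{p-2}-p|a|^{p-1}=(p-1)b^{p-2}+pb^{p-1},
$$
whence $|a|>b$. Finally $\ell(t)=G'(b)(t-c)$ with $c=b-G(b)/G'(b)\in(0,b)$. Take
$f(t)=c^{1-p}(G-\ell)(ct)$, $r=a/c$ and $s=b/c$.
\end{proof}

We keep these constants and define $\alpha$ by $\alpha r+(1-\alpha)s=1$. Then
$0<\alpha<\frac12$. If $E$ is a projection of trace $\alpha$ in a tracial von Neumann
algebra and $x=rE+s(1-E)$, then $x$ has trace $1$ and $f(x)=0$. Therefore
\begin{equation}\label{extremal}
c\norm x_p^p+[1,x]=0 .
\end{equation}

\begin{prop}\label{rigid}
For all $\xi,z\in L^p(\M)$,
$$
\Phi(\xi,z):=c\norm\xi_p^p+\re[z,\xi]+\kappa\big(\norm z_p^p-\re[\xi,z]\big)\geq0 .
$$
If $\Phi(\xi,z)=0$, then $\xi=z\,(re+s(1-e))$ for a projection $e\in\N_z$.
\end{prop}

\begin{proof}
Put $r_0=r^{[p/4]}$, $s_0=s^{[p/4]}$ and, for real $a,b$,
\begin{align*}
F(a,b)&=c|a|^p+b\,a^{[p-1]}+\kappa\big(|b|^p-a\,b^{[p-1]}\big),\\
H(a,b)&=\big(a^{[p/4]}-r_0b^{[p/4]}\big)^2\big(a^{[p/4]}-s_0b^{[p/4]}\big)^2 .
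\end{align*}
We have $F(a,b)=|b|^pf(a/b)$ for $b\neq0$, and $F(a,0)=c|a|^p$. So $F\geq0$, and $H$
vanishes wherever $F$ does. Both functions are continuous and homogeneous of degree
$p$. By compactness, for each $\delta>0$ there is $C_\delta$ with
$H\leq\delta(|a|^p+|b|^p)+C_\delta F$.

First let $\xi,z\in S^p$ be self-adjoint, with orthonormal eigenbases $(\phi_k)$, $(\psi_l)$
and eigenvalues $a_k,b_l$. Following Connes' joint distribution argument \cite{Con},
consider the doubly stochastic matrix $\mu_{kl}=|\langle\phi_k,\psi_l\rangle|^2$. With
$X=\xi^{[p/4]}$ and $Z=z^{[p/4]}$ we have
$$
\Phi(\xi,z)=\sum_{k,l}\mu_{kl}F(a_k,b_l),\qquad
\norm{X^2-(r_0+s_0)XZ+r_0s_0Z^2}_2^2=\sum_{k,l}\mu_{kl}H(a_k,b_l).
$$
Thus $\Phi(\xi,z)\geq0$, and the second quantity is at most
$\delta(\norm\xi_p^p+\norm z_p^p)+C_\delta\Phi(\xi,z)$.

For $\xi,z\in L^p(\M)$, apply this to
$\left(\begin{smallmatrix}0&\xi_k\\ \xi_k^*&0\end{smallmatrix}\right)$ and
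$\left(\begin{smallmatrix}0&z_k\\ z_k^*&0\end{smallmatrix}\right)$, where $(\xi_k)$ and $(z_k)$
are representatives. This operation doubles $\Phi$ and commutes with the Mazur maps.
In the limit we get $\Phi(\xi,z)\geq0$. If $\Phi(\xi,z)=0$, letting $\delta\to0$ shows that
$X=\xi^{[p/4]}$ and $Z=z^{[p/4]}$ satisfy
$$
X^*X-(r_0+s_0)X^*Z+r_0s_0Z^*Z=0,\qquad XX^*-(r_0+s_0)XZ^*+r_0s_0ZZ^*=0 .
$$
As $r_0+s_0\neq0$, both $X^*Z$ and $XZ^*$ are self-adjoint. Put $Y_1=(X-s_0Z)/(r_0-s_0)$
and $Y_2=Z-Y_1$. The two relations become $Y_1^*Y_2=0$ and $Y_1Y_2^*=0$. So $Y_1,Y_2$
have orthogonal left supports and orthogonal right supports, while $Z=Y_1+Y_2$ and
$X=r_0Y_1+s_0Y_2$. With $y_i=Y_i^{[4/p]}$ we obtain $z=y_1+y_2$ and $\xi=ry_1+sy_2$. Take
for $e$ the right support of $y_1$.
\end{proof}

We also need to know that the arcs of a circle are determined by their Gram matrix.

\begin{lemma}\label{arcs}
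Let $0<\alpha<\frac12$ and $I_t=[t,t+\alpha)\subset\R/\Z$. Let $(f_t)$ be projections in a
tracial von Neumann algebra $(\N,\tau)$ with $\tau(f_tf_{t'})=|I_t\cap I_{t'}|$ for all
$t,t'$. There is a trace preserving normal $*$-homomorphism
$\pi\colon L^\infty(\R/\Z)\to\N$ such that $\pi(1_{I_t})=f_t$.
\end{lemma}

\begin{proof}
If $\alpha\leq\frac13$, put $\beta=\alpha$ and $g_t=f_t$. Otherwise put $\beta=1-2\alpha$ and
$g_t=1-f_{t-\alpha}-f_{t-2\alpha}$. In both cases $\beta\leq\min(\alpha,\frac13)$, the $g_t$
are projections, and the inner products between the $f_t$ and the $g_t$ are those
between the indicators of the $I_t$ and of the arcs $J_t=[t,t+\beta)$. Hence disjointness
and inclusion of arcs, or of disjoint unions of arcs, give orthogonality and order of
the corresponding projections.

Let $t<t'<t+\beta$. We have $g_t\leq g_{t'-\beta}+g_{t'}$ and $g_{t'}\leq g_t+g_{t+\beta}$. Also
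$g_{t'-\beta}g_{t+\beta}=0$ because $3\beta\leq1$. So
$$
g_tg_{t'}g_{t+\beta}=g_t(g_{t'-\beta}+g_{t'})g_{t+\beta}=g_tg_{t+\beta}=0,
$$
and $g_tg_{t'}=g_tg_{t'}(g_t+g_{t+\beta})=g_tg_{t'}g_t$ is self-adjoint. Thus all the $g_t$
commute. For $t\leq t'\leq t''<t+\beta$, the element
$$
(g_{t'}-g_t)(g_{t'}-g_{t''})=g_{t'}(1-g_t)(1-g_{t''})+(1-g_{t'})g_tg_{t''}
$$
has trace zero, so $g_tg_{t''}\leq g_{t'}$.

Given finitely many arcs $J_t$, either two are disjoint or, since $\beta\leq\frac13$, their
left endpoints lie in an interval of length less than $\beta$. In both cases the trace of
the product of the $g_t$ is the measure of the intersection of the $J_t$. As the $J_t$
generate the Borel sets, there is a trace preserving normal $*$-homomorphism $\pi$ with
$\pi(1_{J_t})=g_t$. Each $I_t$ is a finite union of arcs $J_{t'}$, so $\pi(1_{I_t})\leq f_t$.
The traces agree, hence equality holds.
\end{proof}

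\section{Positive results}

\begin{proof}[Proof of Theorem \ref{positive}]
1. It suffices to treat a finite matrix $A$ of the form (\ref{Fp}). Let $x=[x_{ij}]$ and
$y=[y_{ji}]$ satisfy $\norm x_p=\norm y_q=1$. For $0\leq k\leq m$ put
\begin{align*}
\xi_k&=\sum_{i,j}x_{ij}\,e_{ij}\ot(u_i\rho^{1/p}v_j)^{\ot k}\ot(\rho^{1/p})^{\ot(m-k)},\\
\eta_k&=\sum_{i,j}y_{ji}\,e_{ji}\ot(v_j^*\rho^{1/q}u_i^*)^{\ot k}\ot(\rho^{1/q})^{\ot(m-k)} .
\end{align*}
These are obtained from $x\ot(\rho^{1/p})^{\ot m}$ and $y\ot(\rho^{1/q})^{\ot m}$ by multiplying on
each side by a block diagonal unitary. So $\norm{\xi_k}_p=\norm{\eta_k}_q=1$. Computing
the trace factor by factor gives
$$
\Tr(\xi_{k+n}\eta_k)=\sum_{i,j}a_{ij}^nx_{ij}y_{ji}=\Tr(M_A^n(x)y),\qquad 0\leq k\leq k+n\leq m .
$$
Place $(m+1)^{-1/p}\xi_k$ and $(m+1)^{-1/q}\eta_k$ at position $-k$. This defines unit vectors
$\xi\in\ell^p_\Z(S^p)$ and $\eta\in\ell^q_\Z(S^q)$ such that
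$\langle S^n\xi,\eta\rangle=(1-\frac n{m+1})\Tr(M_A^n(x)y)$ for $0\leq n\leq m$. Letting
$m\to\infty$ yields $|\Tr(P(M_A)(x)y)|\leq\norm P_{p,S^p}$. The matrix amplifications of
$M_A$ are given by twists of $A$, so the completely bounded estimate follows.

2. We use fermions as in \cite{Ric}, with a quasi-free state in place of the trace; such
states serve for Khintchine inequalities in \cite{HaM1}. We may assume that $B$ is finite.
Then $b_{ij}=\sum_{l=1}^dh_{il}k_{jl}$ for unit vectors $h_i,k_j\in\C^d$, see \cite{Pau}. On
$(\C^2)^{\ot d}$ let
$$
c_l=\mathrm{diag}(1,-1)^{\ot(l-1)}\ot e_{12}\ot1^{\ot(d-l)},\qquad
\rho=\mathrm{diag}(\lambda,1-\lambda)^{\ot d}.
$$
The $c_l$ satisfy the canonical anticommutation relations, so
$$
u_i=\sum_l\big(h_{il}c_l^*+\overline{h_{il}}\,c_l\big)\qquad\text{and}\qquad
v_j=\sum_l\big(k_{jl}c_l+\overline{k_{jl}}\,c_l^*\big)
$$
are self-adjoint unitaries. We have
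$$
\Tr(c_l^*\rho^{1/p}c_{l'}\rho^{1/q})=\delta_{ll'}\lambda^{1/p}(1-\lambda)^{1/q},\qquad
\Tr(c_l\rho^{1/p}c_{l'}^*\rho^{1/q})=\delta_{ll'}\lambda^{1/q}(1-\lambda)^{1/p},
$$
and the analogous traces with two stars or none vanish. Hence (\ref{Fp}) equals
$B_\lambda$. By Lemma \ref{flex}, $\F_p$ also contains
$\frac12(B_\lambda-\ii(\ii B)_\lambda)=\lambda^{1/p}(1-\lambda)^{1/q}B$. Take $\lambda=1/p$.

3. Let $\psi$ be one of the symbols in the statement. The matrix $[\varphi(gh^{-1})]$ defines
a contractive Schur multiplier, so $[\psi(gh^{-1})]\in\F_p$. For amenable $G$, the completely
bounded norm of the Fourier multiplier with symbol $P\circ\psi$ on $L^p(\VN(G))$ equals
that of the Schur multiplier with symbol $[P(\psi(gh^{-1}))]$ on $S^p$, by \cite{NeR}. So
part 1 applies.

Let $G$ be free. We must show that $\norm{P(M_\psi)x}_p\leq\norm P_{p,S^p}\norm x_p$ for
$x\in\C[G]$, and we may assume that $G$ has finite rank. By Lubotzky and Shalom \cite{LuS},
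the representations with finite image are dense in the unitary dual of $G$. Their direct
sum is thus faithful on $C^*(G)$. By the Hahn--Banach theorem:
\begin{quote}
$(*)$ Each element of the unit ball of $B(G)$, and each normalized positive definite
function on $G$, is a pointwise limit of functions of the same kind coming from finite
quotients of $G$.
\end{quote}
So we may assume that $\varphi$ comes from a finite quotient $G/G_1$. Choose normal subgroups
of finite index $G_1\supset G_2\supset\cdots$ with trivial intersection. For $y\in\C[G]$,
the images of $y^*y$ in $\VN(G/G_k)$ are uniformly bounded and their moments converge to
those of $y^*y$. Hence the $L^p$-norms of the images of $y$ converge to $\norm y_p$, and the
result follows from the case of finite groups.
\end{proof}

The next proposition shows that traces do not suffice to produce $\F_p$.

\begin{prop}\label{strict}
Let $p\neq2$. There is a Gram matrix $B$ of six unit vectors of $\C^2$ such that, for
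$\lambda\neq\frac12$ close to $\frac12$, the matrix $B_\lambda$ is not of the form
$[\tau(u_iv_j^*)]$ with unitaries $u_i,v_j$ in a tracial von Neumann algebra.
\end{prop}

\begin{proof}
Take $h_0=(1,0)$, $h_1=(\ii,0)$, $h_2=(0,1)$ and the three vectors $(h_i+h_j)/\sqrt2$,
$0\leq i<j\leq2$. For $\lambda=\frac12+\delta$, the matrix $B_\lambda$ is Hermitian and
$$
B_\lambda=\re B+2\ii\delta\big(\tfrac1p-\tfrac1q\big)\im B+O(\delta^2).
$$
Suppose that $B_\lambda=[\tau(u_iv_j^*)]$. Then $\norm{u_i-v_i}_2=O(\delta)$. Expanding
$\tau((u_i-v_i)(u_j-v_j)^*)$ shows that the unitaries $w_i=u_i\oplus v_i$ satisfy
$[\tau(w_iw_j^*)]=B_\lambda+O(\delta^2)$ for the averaged trace. We may assume that $w_0=1$.
The real parts of these inner products show that $(w_i+w_j)/\sqrt2$ is within $O(\delta)$ of
a unitary in $L^2$, for $0\leq i<j\leq2$. Thus $\norm{w_i^*w_j+w_j^*w_i}_2=O(\delta)$, and so
$$
\norm{\re w_1}_2=O(\delta),\qquad\norm{w_1+w_2^*w_1w_2}_2=O(\delta).
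$$
Let $\sigma=\mathrm{sgn}(\im w_1)$, with $\mathrm{sgn}\,0=1$. Functional calculus gives
$\norm{w_1-\ii\sigma}_2=O(\delta)$ and $\im\tau(w_1)=\tau(\sigma)+O(\delta^2)$. The symmetry
$\sigma'=-w_2^*\sigma w_2$ satisfies $\norm{\sigma-\sigma'}_2=O(\delta)$. Since
$|\tau(e)-\tau(e')|\leq\norm{e-e'}_2^2$ for projections $e,e'$, we get
$2\tau(\sigma)=\tau(\sigma)-\tau(\sigma')=O(\delta^2)$. But
$\im\tau(w_1)=2\delta(\frac1p-\frac1q)+O(\delta^2)$, a contradiction for small $\delta\neq0$.
\end{proof}

\section{The case of semigroups and the converse theorem}

\begin{proof}[Proof of Theorem \ref{key}]
By duality we assume that $p>2$, and we use the constants of Section 3. Repeating rows or
columns, we assume that $A$ has size $n\times n$.

\medskip\noindent\emph{Step 1: the test vector.}
Let $\ell$ be the denominator of $\alpha$ if $\alpha$ is rational, and $\ell=1$ otherwise. Fix
an integer $D\geq1$ and put
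$$
I=\{-\ell,-2\ell,\dots,-nD\ell\},\qquad J=\{\ell+1,2\ell+1,\dots,nD\ell+1\},\qquad N=2nD\ell+3 .
$$
Then $N\geq5$ and
\begin{equation}\label{gaps}
2<j-i<N\quad\text{and}\quad(j-i)\alpha\notin\Z\qquad(i\in I,\ j\in J).
\end{equation}
We index $N\times N$ matrices by $\Z/N\Z$. Form an $N\times N$ matrix
$\tilde A=[\tilde a_{ij}]$ by repeating rows and columns of $A$, so that each row index of
$A$ is used $D$ times in $I$ and each column index $D$ times in $J$. Form $\tilde B_k$ from
$B_k$ in the same way.

Let $K=\T^N$, and let $\tr$ be the natural tracial state of
$\mathcal A=L^\infty(K;\mathbb M_N)$. For $g\in K$ and a function $y$ on $K$, write
$y_g=V_gy=y(g\,\cdot)$. We regard $\T$ as the diagonal subgroup of $K$. Define a unitary
$u\in\mathcal A$ by
$$
u(\omega)=\sum_{i\in\Z/N\Z}\omega_i\,e_{i,i+1},\qquad\text{so that}\qquad
u(\omega)^m=\sum_i\omega_i\cdots\omega_{i+m-1}\,e_{i,i+m}\quad(m\geq1).
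$$
For $\zeta\in\T$ we have $u_{\zeta g}=\zeta u_g$. In particular $u_g$ is a Haar unitary. Let
$\chi$ be the indicator function of an arc of $\T$ of normalized length $\alpha$, and put
$$
E=\chi(u),\qquad x=rE+s(1-E).
$$
For $m\in\Z$,
\begin{equation}\label{powers}
\int_\T E_{\zeta g}\,\zeta^{-m}\,d\zeta=\hat\chi(m)\,u_g^m .
\end{equation}
The case $m=0$ gives $\int_Kx_g\,dg=1$. If $m\alpha\notin\Z$, then $\hat\chi(m)\neq0$. This
applies to $m=1,2$ and to the differences in (\ref{gaps}).

\medskip\noindent\emph{Step 2: two copies of its orbit in $L^p(\M)$.}
For each $g\in K$, the operator $V_gM_{\tilde B_k}$ on $L^p(\mathcal A)$ has the Matsaev
property. By strong continuity it is enough to check this when $g^d=1$ for some $d$. Then
$y\mapsto(V_g^ly)_{l\in\Z/d\Z}$ is a multiple of an isometry into $L^p(K;\ell^p_d(S^p_N))$. It
intertwines $V_gM_{\tilde B_k}$ with the pointwise action of $C\ot M_{\tilde B_k}$, where $C$
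is the cyclic shift of $\ell^p_d$. Now $C$ is the restriction to diagonal matrices of the
conjugation by a permutation matrix. Diagonalizing that matrix turns this conjugation,
tensored with $M_{\tilde B_k}$, into the multiplier of a twist of $B_k$.

Let $\theta$ generate a dense subgroup of $K$ and let $\gamma=\lim_{k,\U}\theta^k$. Lemma
\ref{HB}, applied to $T_k=V_\theta M_{\tilde B_k}$, gives $\xi,U,W$ with
$$
[U^l\xi,\xi]=[x_{\theta^l},x],\qquad[U^lW\xi,\xi]=[M_{\tilde A}x_{\gamma\theta^l},x]\qquad(l\geq0).
$$
By (\ref{uc}), $\norm{U^l\xi-U^{l'}\xi}_p=\norm{U^{|l-l'|}\xi-\xi}_p$ tends to $0$ as
$\theta^{l-l'}\to1$. So $\theta^l\mapsto U^l\xi$ extends to a continuous map $g\mapsto\xi_g$ on
$K$. Put $\xi'_g=W\xi_{g\gamma^{-1}}$. The pairs $(\theta^l,\theta^{l'})$ with $l\geq l'$ are dense
in $K\times K$, hence
\begin{equation}\label{data}
[\xi_g,\xi_h]=[\xi'_g,\xi'_h]=[x_g,x_h],\qquad[\xi'_g,\xi_h]=[M_{\tilde A}x_g,x_h]\qquad(g,h\in K).
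\end{equation}

\medskip\noindent\emph{Step 3: recovering the unitaries.}
Let $z=\int_K\xi_g\,dg=w|z|$. By (\ref{data}) and (\ref{extremal}),
$$
\int_K\Phi(\xi_g,z)\,dg=c\norm x_p^p+[1,x]=0 .
$$
By Proposition \ref{rigid} and continuity, for every $g$ we have $\xi_g=zy_g$, where
$y_g=re_g+s(1-e_g)$ and $e_g\in\N_z$ is a projection. Write $\tau=\tau_z$. The map
$g\mapsto e_g$ is continuous into $L^p(\tau)$, and $\int y_g\,dg=1$ gives $\int e_g\,dg=\alpha1$.
Since $\norm{\xi_g}_p^p=|r|^p\tau(e_g)+s^p\tau(1-e_g)$ is constant and $|r|\neq s$, the
function $\tau(e_g)$ is constant, equal to $\alpha\tau(1)$. Then
$\norm{\xi_g}_p=\norm z_p\norm x_p$. So $\norm z_p=1$ and $\tau$ is a state.

Now $[\xi_g,\xi_h]=\tau(y_gy_h^{[p-1]})$ is an affine function of $\tau(e_ge_h)$, with slope
$(r-s)(r^{[p-1]}-s^{[p-1]})\neq0$. The number $[x_g,x_h]$ is the same function of
$\tr(E_gE_h)$. Therefore
\begin{equation}\label{gram}
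\tau(e_ge_h)=\tr(E_gE_h).
\end{equation}
For fixed $g$, Lemma \ref{arcs} applies to the family $(e_{\zeta g})_{\zeta\in\T}$. It gives a
unitary $\tilde u_g\in\N_z$ with $e_{\zeta g}=\chi(\zeta\tilde u_g)$. Thus (\ref{powers}) also
holds with $e,\tilde u$ in place of $E,u$. In particular $g\mapsto\tilde u_g$ is continuous
into $L^p(\tau)$.

The same construction applies to $(\xi'_g)$, and we mark the resulting objects with primes.
Define a sesquilinear form by
$$
\Lambda(a',a)=\Tr\big(w'|z'|\,a'a^*\,|z|^{p-1}w^*\big),\qquad a'\in\N_{z'},\ a\in\N_z .
$$
The last identity of (\ref{data}) reads
$\Lambda(y'_g,y_h^{[p-1]})=\tr(M_{\tilde A}(x_g)\,x_h^{[p-1]})$. In this identity and in
(\ref{gram}), replace $(g,h)$ by $(\zeta_1g,\zeta_2h)$ and integrate against
$\zeta_1^{-m}\zeta_2^m$. If $m\alpha\notin\Z$, we obtain
\begin{equation}\label{moments}
\tau(\tilde u_g^m\tilde u_h^{-m})=\tr(u_g^mu_h^{-m}),\qquad
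\Lambda\big((\tilde u'_g)^m,\tilde u_h^m\big)=\tr\big(M_{\tilde A}(u_g^m)\,u_h^{-m}\big).
\end{equation}
By the first identity, corresponding Fourier coefficients of the functions
$g\mapsto\tilde u_g^m$ and $g\mapsto u_g^m$ on $K$ have equal $L^2$-norms.

\medskip\noindent\emph{Step 4: recovering the shift.}
The case $m=1$ shows that $\tilde u_g=\sum_ig_ib_i$ for some $b_i\in\N_z$. Since $\tilde u_g$ is
unitary for all $g$, we have $b_i^*b_j=b_ib_j^*=0$ for $i\neq j$, and
$\sum b_ib_i^*=\sum b_i^*b_i=1$. So $L_i=b_ib_i^*$ and $R_i=b_i^*b_i$ form two partitions of
unity into projections.

The case $m=2$ shows that $b_i^2=0$, and that $b_ib_j+b_jb_i=0$ unless $j=i\pm1$. Multiplying
on the left by $L_i$, we find
\begin{equation}\label{adjacent}
b_ib_j=0\quad\text{and}\quad R_iL_j=0\qquad\text{unless }j=i\pm1 .
\end{equation}
As $N\geq5$, the only common neighbour of $i-1$ and $i+1$ is $i$. Hence
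$L_{i+1}R_iL_{i-1}=\sum_lL_{i+1}R_lL_{i-1}=0$. Since $R_i\leq L_{i-1}+L_{i+1}$, the projection $R_i$
commutes with $L_{i\pm1}$. It follows that $b_+=b_{-1}b_0$ and $b_-=b_0b_{-1}$ are partial
isometries. They are orthogonal in $L^2(\tau)$, and their sum is the coefficient of $g_{-1}g_0$
in $\tilde u_g^2$. So the numbers $t_\pm=\tau(b_\pm^*b_\pm)$ satisfy
\begin{equation}\label{mass}
t_++t_-=1/N .
\end{equation}

Let $i\in I$ and $j\in J$. By (\ref{gaps}) and (\ref{adjacent}), the coefficient of
$g_i\cdots g_{j-1}$ in $\tilde u_g^{\,j-i}$ is $f^+_{ij}+f^-_{ij}$, where
$$
f^+_{ij}=(b_i\cdots b_{-2})\,b_+\,(b_1\cdots b_{j-1}),\qquad
f^-_{ij}=(b_{j-1}\cdots b_1)\,b_-\,(b_{-2}\cdots b_i),
$$
and empty products are $1$. The second identity of (\ref{moments}) now gives
\begin{equation}\label{formula}
\tilde a_{ij}=N\,\Lambda\big(f'^+_{ij}+f'^-_{ij},\,f^+_{ij}+f^-_{ij}\big)\qquad(i\in I,\ j\in J).
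\end{equation}

\medskip\noindent\emph{Step 5: the factorization.}
Write the formula for $f^+_{ij}$ as $f^+_{ij}=C_ib_+Q_j$. As $|z|$ commutes with $\N_z$ and $|z'|$
with $\N_{z'}$,
$$
\Lambda(f'^+_{ij},f^+_{ij})=\Tr\big((C_i^*w^*w'C'_i)\,(|z'|b'_+)\,(Q'_jQ_j^*)\,(b_+^*|z|^{p-1})\big).
$$
The first and third factors are contractions. The second has $L^p$-norm $(t'_+)^{1/p}$ and the
fourth has $L^q$-norm $t_+^{1/q}$. By Lemma \ref{flex}, this matrix is $(t'_+)^{1/p}t_+^{1/q}$
times an element of $\F_p$. For $\Lambda(f'^-_{ij},f^-_{ij})$ the roles of $i$ and $j$ are exchanged.
After a cyclic permutation inside the trace, we get $(t'_-)^{1/p}t_-^{1/q}$ times an element of
$\F_q=\F_p$. By (\ref{mass}) and H\"older's inequality, the two weights have sum at most $1/N$.
Therefore
$$
G=\big[N\Lambda(f'^+_{ij},f^+_{ij})+N\Lambda(f'^-_{ij},f^-_{ij})\big]_{i\in I,j\in J}\in\F_p .
$$

It remains to bound the mixed terms. The elements
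$$
X=|z|^{(p-1)/2}w^*w'|z'|^{1/2},\qquad Y=|z'|^{1/2}|z|^{(p-1)/2}
$$
lie in the unit ball of $L^2(\M)$, and $\Lambda(a',a)=\Tr(Xa'Ya^*)$. We have
$f'^+_{ij}=L'_if'^+_{ij}R'_{j-1}$ and $f^-_{ij}=L_{j-1}f^-_{ij}R_i$. By the Cauchy--Schwarz inequality,
$$
\sum_{i\in I,j\in J}\big|\Lambda(f'^+_{ij},f^-_{ij})\big|\leq
\sum_{i\in I,j\in J}\norm{L_{j-1}XL'_i}_2\,\norm{R'_{j-1}YR_i}_2\leq1 .
$$
The other mixed term is bounded in the same way. So (\ref{formula}) gives
$\sum_{i\in I,j\in J}|\tilde a_{ij}-G_{ij}|\leq2N$. Average over the $D$ copies of each row and
of each column. By Lemma \ref{flex}, there is a matrix in $\F_p$ whose entries are within
$2N/D^2$ of those of $A$. This tends to $0$ as $D\to\infty$, so $A\in\F_p$.
\end{proof}

Taking $B_k=[e^{-t\psi_{ij}/k}]$, and using Theorem \ref{positive} for the other direction, we
obtain a description of the semigroups concerned.

\begin{cor}
Let $p\neq2$ and $A_t=[e^{-t\psi_{ij}}]$, $t\geq0$. All twists of all the $A_t$ have the Matsaev
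property if and only if $A_t\in\F_p$ for all $t$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{converse}]
Assertion 1 implies assertion 2 by Lemma \ref{flex} and Theorem \ref{positive}. Assume
assertion 2; we may take $A$ finite. Let $A'$ be a twist of $A$ and $0<t<1$. By Theorem
\ref{key} with $B_k=(1-\frac tk)\mathbf 1+\frac tkA'$, the entrywise exponential of
$t(A'-\mathbf 1)$ is in $\F_p$. Hence, for each finite set $\Omega\subset\T$, the matrix
$$
G_{(i,\varepsilon),(j,\varepsilon')}=\varepsilon\varepsilon'\exp\big(t(\overline{\varepsilon\varepsilon'}\,a_{ij}-1)\big),
\qquad\varepsilon,\varepsilon'\in\Omega,
$$
is in $\F_p$.

Let $C=[\Tr(u_i\rho^{1/p}v_j\rho^{1/q})]$ be any matrix (\ref{Fp}) of the size of $A$. For a
suitable $\Omega$ we have spectral decompositions $u_i=\sum_{\varepsilon\in\Omega}\varepsilon P_{i\varepsilon}$
and $v_j=\sum_{\varepsilon'\in\Omega}\varepsilon'Q_{j\varepsilon'}$. Put
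$$
C^t_{ij}=\sum_{\varepsilon,\varepsilon'}G_{(i,\varepsilon),(j,\varepsilon')}
\Tr(P_{i\varepsilon}\rho^{1/p}Q_{j\varepsilon'}\rho^{1/q}).
$$
Then $C^t\in\F_p$. Indeed, if $G$ is replaced by a matrix (\ref{Fp}) with data
$U_{i\varepsilon},V_{j\varepsilon'},\sigma$, the sum has the form (\ref{Fp}) with data
$\sum_\varepsilon P_{i\varepsilon}\ot U_{i\varepsilon}$, $\sum_{\varepsilon'}Q_{j\varepsilon'}\ot V_{j\varepsilon'}$ and
$\rho\ot\sigma$; one then passes to the limit. Expanding the exponential,
$$
C^t_{ij}=e^{-t}\sum_{m\geq0}\frac{(ta_{ij})^m}{m!}\Tr\big(u_i^{1-m}\rho^{1/p}v_j^{1-m}\rho^{1/q}\big)
=(1-t)C_{ij}+ta_{ij}+O(t^2),
$$
where the implied constant depends only on $A$. Let $\delta$ be the distance from $A$ to $\F_p$ in
the entrywise supremum norm. Taking the infimum over $C$ gives $\delta\leq(1-t)\delta+O(t^2)$. So
$\delta=0$.
\end{proof}

\section{Negative results}

For unital completely positive multipliers, the class $\F_p$ reduces to the matrices of unitary
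moments studied in \cite{DyJ}.

\begin{lemma}\label{unital}
Let $A\in\F_p$ be a finite square matrix with all $a_{ii}=1$. Then $a_{ij}=\tau(u_iu_j^*)$ for
unitaries $u_i$ in a tracial von Neumann algebra. Moreover, $A$ is a limit of such matrices coming
from matrix algebras with their normalized traces.
\end{lemma}

\begin{proof}
Take data $u_i^k,v_j^k,\rho_k$ as in (\ref{Fp}) approximating $A$, and extend them to $\ell^2$ by
the identity and by zero. Their ultraproducts are unitaries $u_i,v_j\in\M$ and a positive unit
vector $z=(\rho_k^{1/p})\in L^p(\M)$, with $a_{ij}=[u_izv_j,z]$. By (\ref{uc}), $u_izv_i=z$. Hence
$u_iz^2u_i^*=z^2$, so $u_i$ commutes with $z$. Also $zv_j=u_j^*z$. Thus $a_{ij}=\Tr(u_iu_j^*z^p)$,
and the compressions of the $u_i$ to the support of $z$ are the required unitaries in $\N_z$.

As $u_i$ commutes with $z^{p/2}$, we have $\norm{u_i^k\rho_k^{1/2}-\rho_k^{1/2}u_i^k}_2\to0$ along
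$\U$. We drop the index $k$ and put $P_t=1_{(t,\infty)}(\rho)$, so that $\rho=\int_0^\infty P_t\,dt$.
Let $w_{it}$ be a unitary on the range of $P_t$ giving a polar decomposition of $P_tu_iP_t$. Then
$$
\norm{P_tu_i-w_{it}}_2^2=2\Tr(P_t-|P_tu_iP_t|)\leq2\Tr(P_t-|P_tu_iP_t|^2)=\norm{u_iP_tu_i^*-P_t}_2^2 .
$$
By Connes' inequality \cite[Lemma 1.2.6]{Con}, the integral of the right-hand side is at most
$2\norm{u_i\rho^{1/2}u_i^*-\rho^{1/2}}_2$. So $a_{ij}$ is the limit of
$\int_0^\infty\Tr(w_{it}w_{jt}^*)\,dt$. Since $\int_0^\infty\Tr P_t\,dt=1$, this is a convex
combination of matrices of the required kind, and direct sums show that their closure is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
1. We use the semigroup on $\mathbb M_4$ that Haagerup and Musat \cite{HaM2} showed to be
non-factorizable, and include a short proof of that fact. Let $\beta_0=0$, let
$\beta_1=1,\beta_2,\beta_3$ be the cube roots of unity, and put
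$$
A_t=\Big[\exp t\big(\beta_i\overline{\beta_j}-\tfrac12|\beta_i|^2-\tfrac12|\beta_j|^2\big)\Big]_{0\leq i,j\leq3}.
$$
Suppose that $A_t=[\tau(u_iu_j^*)]$ with unitaries $u_i$. We may assume that $u_0=1$. The elements
$w_i=u_i-1$ satisfy $\tau(w_iw_j^*)=t\beta_i\overline{\beta_j}+O(t^2)$. So $\norm{w_1}_2^2=t+O(t^2)$
and $\norm{w_i-\beta_iw_1}_2=O(t)$. From $w_i+w_i^*+w_i^*w_i=0$ and $\norm{w_i}\leq2$ we get
$$
\norm{\beta_iw_1+\overline{\beta_i}\,w_1^*+w_1^*w_1}_2=O(t),\qquad i=1,2,3 .
$$
Multiplying by $\overline{\beta_i}$ and summing gives $\norm{w_1}_2=O(t)$, which is impossible for
small $t>0$. Fix such a $t<1$. By Lemma \ref{unital}, $A_t\notin\F_p$.

Let $B_k$ be the Gram matrix of the four unit vectors
$\big(\sqrt{1-t|\beta_i|^2/k},\ \beta_i\sqrt{t/k}\big)$ of $\C^2$. Then $B_k\to\mathbf 1$ and
$B_k^{\circ k}\to A_t$. By Theorem \ref{key}, some twist of some $B_k$ fails the Matsaev property.
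This twist is a submatrix of the Gram matrix $H$ of finitely many unit vectors
$\eta_1,\dots,\eta_m\in\C^2$. So $H$ fails the property, and so does every matrix close enough to
$H$. The Gram matrix of a dense sequence has such a submatrix.

2. Let $\pi\colon\mathbb F_2\to SU(2)$ be a homomorphism with dense range, let $h$ be a unit vector
and put $\varphi_0(g)=\langle\pi(g)h,h\rangle$. Choose $g_i$ such that $\pi(g_i^{-1})h$ is close to
$\overline{\eta_i}$. Then $[\varphi_0(g_ig_j^{-1})]$ is close to $H$. By $(*)$, there is a normalized
positive definite function $\varphi$ on a finite quotient $\Gamma$ of $\mathbb F_2$ such that
$H'=[\varphi(g_ig_j^{-1})]$ fails the Matsaev property. We use the same letters for elements and
functions on $\Gamma$ and for their lifts.

On the span of a system of $m\times m$ matrix units $(E_{ij})$ in a tracial von Neumann algebra, the
$L^p$-norm is a multiple of the Schatten norm. It is therefore enough to find such a system with
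$M_\varphi(E_{ij})=H'_{ij}E_{ij}$. Let $\lambda$ denote the left regular representation. The symmetric
group $\mathfrak S_{m+1}$ has an irreducible representation of dimension $m$, so its von Neumann
algebra contains matrix units $(e_{ij})$. View $\varphi$ as a function on
$\Gamma\times\mathfrak S_{m+1}$ and take $E_{ij}=\lambda(g_ig_j^{-1})\ot e_{ij}$.

3. Lift $\varphi$ and the $g_i$ through a surjection $\mathbb F_n\to\Gamma$, with kernel $G_0$. This
kernel is a nonabelian free group, so $\VN(G_0)$ is a $\mathrm{II}_1$ factor. It is normalized by
$\lambda(\mathbb F_n)$, and $M_\varphi$ is a $\VN(G_0)$-bimodule map. Choose orthogonal projections
$q_1,\dots,q_m\in\VN(G_0)$ of trace $1/m$, and $w_i\in\VN(G_0)$ with $w_iw_i^*=q_i$ and
$w_i^*w_i=\lambda(g_i)q_1\lambda(g_i)^*$. The elements $E_{ij}=w_i\lambda(g_ig_j^{-1})w_j^*$ are matrix
units with the required property.
\end{proof}

\section{Final remarks}

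For real symbols, one might hope to assume contractivity on $S^p$ only, instead of on $B(\ell^2)$.
This is not possible.

\begin{prop}
Let $p\neq2$. There is a real symmetric matrix $A$ such that $M_A$ is completely contractive on
$S^p$ and fails the Matsaev property.
\end{prop}

\begin{proof}
Assume that $p>2$, and let $\chi$ be the indicator function of an arc of normalized length $\alpha$.
As $\alpha<\frac12$, there is a symmetric probability density $\mu$ on $\T$, supported near $-1$, with
$\int(\mu*\chi)\chi=0$. Put $\delta=\sup_{n\neq0}|\hat\mu(n)|<1$ and
$$
T_wy=(1-w)\textstyle\int y+w\,\mu*y .
$$
This multiplier is completely contractive on $L^\infty(\T)$ for $w\in[0,1]$, and on $L^2(\T)$ for
$|w|\leq1/\delta$. Let $w(\zeta)=\frac12+\frac14(R^\zeta+R^{-\zeta})$ for $0\leq\re\zeta\leq1$, where $R>1$
is chosen so that $w(1)<1/\delta$. By Stein's interpolation theorem, $T=T_w$ with $w=w(2/p)>1$ is
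completely contractive on $L^p(\T)$.

Suppose that $T$ has the Matsaev property, and let $x=r\chi+s(1-\chi)$. Lemma \ref{HB} gives $\xi,U$
with $[U^n\xi,\xi]=[T^nx,x]$. This tends to $[1,x]$, since $w\delta<1$. Let $z$ be the limit of the
Ces\`aro means of $(U^n\xi)$. Then $Uz=z$, $[z,\xi]=[1,x]$ and $[\xi,z]=[z,z]$. By (\ref{extremal}),
$\Phi(\xi,z)=\Phi(U\xi,z)=0$. So $U^n\xi=z(re_n+s(1-e_n))$ for $n=0,1$, with projections $e_n\in\N_z$.
The equality $[U^n\xi,z]=[z,z]$ gives $\tau_z(e_n)=\alpha\tau_z(1)$, and then $\norm z_p=1$. Now
$[U\xi,\xi]=[Tx,x]$ yields
$$
\tau_z(e_1e_0)=\textstyle\int T(\chi)\chi=(1-w)\alpha^2<0,
$$
which is absurd. The symbol of $T$ is real and even. By the equality of completely bounded norms in
\cite{NeR}, a suitable amplification of the associated Toeplitz matrix has the required properties.
\end{proof}

The dilation criterion \cite[Corollary 2.6]{Arh} requires the dilating algebra to be QWEP. This
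hypothesis cannot be omitted either, in view of the negative solution of Connes' embedding problem
\cite{JNVWY}.

\begin{cor}
For each $p\neq2$, some trace preserving automorphism of a tracial von Neumann algebra fails the
Matsaev property.
\end{cor}

\begin{proof}
Suppose not. The cyclic shifts of the algebras $\ell^\infty_d(\N)$ then show that
$\norm{P(S)\ot\mathrm{Id}}\leq\norm P_{p,S^p}$ on $\ell^p_\Z(L^p(\N))$ for every tracial $\N$. The proof of
the first part of Theorem \ref{positive}, with $\rho=1$ and $\tau$ in place of $\Tr$, gives the Matsaev
property for all finite matrices $[\tau(u_iv_j)]$ with unitaries in a tracial von Neumann algebra. These
form a stable class, so they lie in $\F_p$ by Theorem \ref{converse}. By Lemma \ref{unital}, every matrix
$[\tau(u_iu_j^*)]$ is then a limit of such matrices coming from matrix algebras. By Kirchberg's criterion
(\cite[Proposition 4.6]{Kir}, see \cite{DyJ}), this gives a positive answer to Connes' problem, contrary
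to \cite{JNVWY}.
\end{proof}

Theorem \ref{converse} describes the stable classes with the Matsaev property. It does not describe the
individual matrices which have it, and our counterexamples do not come with an explicit polynomial. We
also do not know whether every self-adjoint, unital, completely positive map on a matrix algebra has the
Matsaev property.

\end{document}
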